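\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\TI}{\mathrm{TI}}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the stationary approximations for two-island Wright-Fisher and seed-bank models}
\author{Claude}
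\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gan and Wilke-Berenguer bounded the error made in approximating the stationary two-island Wright-Fisher and seed-bank chains by a stationary two-island diffusion and, under strong migration, by a beta distribution. We give one short, elementary proof that covers both models and both approximations, with explicit constants. We solve the Stein equation within the polynomials and bound each derivative of the solution by looking at the point where it is largest. This replaces the semigroup, the dual process, the urn computations and the appeal to Stein's method for the Dirichlet distribution. With $N$ individuals and of order $N^\eps$ migrants, the proof also improves the rate of the diffusion approximation from $N^{\max\{2\eps-1,-1/2\}}$ to $N^{\max\{\eps-1,-1/2\}}$. We show that one degenerate case, in which every individual migrates, has to be excluded from the beta approximation.
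\end{abstract}

\section{Introduction}

The two-island Wright-Fisher model follows the frequency of a genetic type in two populations that exchange migrants. In the seed-bank model of \citep{BGKW16} the second population is dormant, so that its members neither reproduce nor mutate. No usable formula is known for either stationary distribution, and \citep{GW24} proved error bounds for two approximations to each. The purpose of this paper is to give a simpler proof of their main theorems. We start with a definition that covers both chains.

The populations have sizes $N$ and $M$ and exchange $c$ individuals per generation, where $1\le c\le L:=\min\{N,M\}$. Let $X$ and $Y$ be their proportions of type~1. The mutation probabilities are $p_1,p_2\in(0,1)$ in the first population and $q_1,q_2$ in the second. Set
\[
p=p_1+p_2,\qquad q=q_1+q_2,\qquad r=p+q,\qquad \tilde X=p_1+(1-p)X,\qquad \tilde Y=q_1+(1-q)Y.
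\]
The next state $(X',Y')$ is given by
\[
NX'=A+C,\qquad MY'=B+D,
\]
where, conditionally on $(X,Y)$, the variables $A\sim\Bin(N-c,\tilde X)$ and $B\sim\Bin(c,\tilde X)$ and the pair $(C,D)$ are independent. The models differ in the law of this pair, and we label them by $\theta\in\{0,1\}$.
\begin{itemize}
\item In the \emph{two-island model} ($\theta=1$), $q_1,q_2\in(0,1)$, and $C\sim\Bin(c,\tilde Y)$ and $D\sim\Bin(M-c,\tilde Y)$ are conditionally independent.
\item In the \emph{seed-bank model} ($\theta=0$), $q_1=q_2=0$, $C\sim\Hg(M,MY,c)$ counts type~1 among $c$ individuals drawn without replacement from the second population, and $D=MY-C\sim\Hg(M,MY,M-c)$.
\end{itemize}
From now on $(X,Y)$ is stationary, and $W=(NX+MY)/(N+M)$ is the overall proportion of type~1.

\subsection{Approximating distributions}

Given non-negative parameters $a_1,a_2,b_1,b_2,c_1,c_2,\alpha,\beta$, write $a=a_1+a_2$, $b=b_1+b_2$ and $v(x)=x(1-x)$. The two-island diffusion on $[0,1]^2$ has generator
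\begin{equation}\label{eq:gen}
\cA f=[a_1-ax+c_1(y-x)]f_x+\frac\alpha2v(x)f_{xx}+[b_1-by+c_2(x-y)]f_y+\frac\beta2v(y)f_{yy}.
\end{equation}
We denote its stationary distribution by $\TI$; see \citep{BBGW19} for its properties. When $\alpha=2$ and $b_1=b_2=c_1=c_2=\beta=0$, the operator acts on functions of $x$ alone as
\begin{equation}\label{eq:gen1}
\cA f=(a_1-ax)f'+v(x)f''.
\end{equation}
The corresponding distribution is $\Beta(a_1,a_2)$, with density $\psi(x)\propto x^{a_1-1}(1-x)^{a_2-1}$. All we use about a random element $Z$ with either distribution is that
\begin{equation}\label{eq:char}
\E\cA f(Z)=0\quad\text{for every polynomial }f.
\end{equation}
For $\TI$ this is stationarity, and for the beta distribution it follows from $\psi\cA f=(v\psi f')'$.

Write $f^{(i,j)}=\partial_x^i\partial_y^jf$, let $\|\cdot\|$ be the supremum norm on $[0,1]^2$, and set
\[
|f|_k=\sum_{i+j=k}\binom ki\|f^{(i,j)}\|.
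\]
For a function of $x$ alone this is $\|f^{(k)}\|$. The class $\BC^{2,1}[0,1]$ consists of the twice differentiable functions $h$ for which $h''$ is Lipschitz, and $|h|_{2,1}$ is the Lipschitz constant of $h''$.

\subsection{Main results}

The parameters of the two-island approximation are, for $i=1,2$,
\begin{equation}\label{eq:parTI}
a_i=2(N-c)p_i,\quad b_i=\frac{2N}M(M-c)q_i,\quad c_1=2c,\quad c_2=\frac{2cN}M,\quad \alpha=2,\quad\beta=\frac{2\theta N}M,
\end{equation}
and those of the beta approximation are
\begin{equation}\label{eq:parB}
a_i=\frac{2(N+M)}{N+\theta M}(Np_i+Mq_i)=
\begin{cases}2(Np_i+Mq_i)&\text{in the two-island model,}\\ 2(N+M)p_i&\text{in the seed-bank model.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
In either model, let $N\to\infty$ with $M\asymp N$ and $r=\bigo(1/N)$, and let $\eps\in[0,1]$.
\begin{enumerate}
\item Let $Z\sim\TI$ with parameters \eqref{eq:parTI}. If $c=\bigo(N^\eps)$, then for every polynomial $h$,
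\[
|\E h(X,Y)-\E h(Z)|=\bigo(N^{\max\{\eps-1,-1/2\}}).
\]
\item Let $Z\sim\Beta(a_1,a_2)$ with parameters \eqref{eq:parB}. If $c\asymp N^\eps$ and $\limsup\,(c/N+c/M)<2$, then for every $h\in\BC^{2,1}[0,1]$,
\[
|\E h(W)-\E h(Z)|=\bigo(N^{-\eps/2}).
\]
\end{enumerate}
\end{theorem}

The cases $\theta=1$ and $\theta=0$ are Theorems~1.1 and~1.2 of \citep{GW24},\footnote{We follow the proofs in that paper at two misprints in its statements: a stray factor $M$ in $b_1$, and $M-C$ for $MY-C$.} with $\eps-1$ in place of $2\eps-1$ in the first part. In the scaling used there, where $M/N$ and $c/N^\eps$ are constant, the condition on $c/N+c/M$ excludes only $c=N=M$. The conclusion of the second part is false in that case, as Remark~\ref{rem:swap} shows.

Section~2 states the explicit bounds, deduces Theorem~\ref{thm:main} from them, and compares the argument with earlier work. Section~3 proves the bounds.

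\section{Full results \& additional discussion}

Each bound has three terms, which account for the drift, the covariance and a Taylor remainder. The stationary distribution enters them only through
\[
\delta=\sqrt{\E(X-Y)^2}.
\]

\begin{theorem}\label{thm:TI}
In either model, suppose that $c<N$ and let $Z\sim\TI$ with parameters \eqref{eq:parTI}. For every polynomial $h$,
\[
|\E h(X,Y)-\E h(Z)|\le\sum_{k=1}^3\Big(\frac{2M}L\Big)^k\Big(\frac1{k(a+k-1)}+\frac1{c_2}\Big)|h|_kA_k,
\]
where
\[
A_1=\frac{2Ncr}L,\qquad A_2=\frac NL\Big(r+\frac c{2L}\Big)+N\Big(r+\frac{c\delta}L\Big)^2,\qquad A_3=\frac{4N}3\Big[\Big(r+\frac{c\delta}L\Big)^2+L^{-3/2}\Big].
\]
\end{theorem}

\begin{theorem}\label{thm:B}
In either model, let $Z\sim\Beta(a_1,a_2)$ with parameters \eqref{eq:parB}, and set $T=(N+M)^2/(N+\theta M)$. For every $h\in\BC^{2,1}[0,1]$,
\[
|\E h(W)-\E h(Z)|\le|h|_1\delta+\frac{|h|_2}{2(a+1)}\big(\delta+r+Tr^2\big)+\frac{|h|_{2,1}}{9(a+2)}\big(4Tr^2+2T^{-1/2}\big).
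\]
\end{theorem}

\begin{lemma}\label{lem:delta}
In either model, $c\,(2-c/N-c/M)\,\delta^2\le1+2Lr$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the second part, Lemma~\ref{lem:delta} gives $\delta=\bigo(c^{-1/2})$. Since $T\asymp N$ and $c\le N$, the bound in Theorem~\ref{thm:B} is $\bigo(c^{-1/2})$.

The first part is trivial for $\eps=1$, because $h$ is bounded on the square. For $\eps<1$ we have $c/L\to0$, so again $\delta=\bigo(c^{-1/2})$. We may assume that $q\le p$: this is automatic in the seed-bank model, and in the two-island model relabelling the islands only multiplies the generator by $M/N$, which does not change $\TI$. Then $a\ge(N-c)r$, so the term $k=1$ in Theorem~\ref{thm:TI} is $\bigo(c/N)$. The coefficients of $A_2$ and $A_3$ are bounded, and $A_2+A_3=\bigo(c/N+N^{-1/2})$.
\end{proof}

\begin{remark}\label{rem:swap}
If $c=N=M$, the two populations change places in every generation and never mix. Take $p_1=p_2=1/N$, and also $q_1=q_2=1/N$ in the two-island model. In both models the stationary distribution is $\nu\otimes\nu$, where $\nu$ is stationary for the one-island chain $NX'\sim\Bin(N,\tilde X)$. The mean of $\nu$ is $1/2$, and its variance $V$ satisfies $V=\kappa V+(1/4-\kappa V)/N$ with $\kappa=(1-2/N)^2$. Hence $V\to1/20$ and $\Var W\to1/40$. But \eqref{eq:parB} gives $\Beta(4,4)$, which has mean $1/2$ and variance $1/36$. The error for $h(x)=x^2$ therefore does not tend to zero.
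\end{remark}

Like \citep{GW24}, we use Stein's method and expand one step of the stationary chain. The proofs differ in three places. First, that paper constructs the solution of the Stein equation from the diffusion semigroup, bounds nine of its derivatives through moment duality and a coupled urn process, and takes the beta case from \citep{GRR17}. Here Theorem~\ref{thm:stein} does all of this from a single inequality. Second, we work with conditional means and covariances, so that the errors can be read off for both models at once without expanding second moments. Third, the system of five moment equations used there to find $\E(X-Y)^2$ is replaced by a one-step contraction. Our explicit bounds are different expressions from those in Section~2 of \citep{GW24}. We do not claim that they are smaller for every parameter value, and we do not need or compute the leading constant of $\delta^2$.

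Bounding derivatives by differentiating a Wright-Fisher equation and applying the maximum principle is an old idea; see \citep{E76}. Derivative bounds for the semigroup underlie the one-island error estimates of \citep{EN77} and \citep{CXXZ24}. Lemma~3.1 of the latter is the closest precedent for our argument, and in its setting each derivative satisfies an equation of its own. Repeated differentiation of one-dimensional Stein equations is studied in \citep{DGV17}. What we add is the observation that the terms through which migration couples the derivatives telescope, and that on polynomials the resulting estimate also yields the existence of the solution.

\section{Proofs of main results}

\subsection{Outline of Stein's method}

We use the generator form of the method of \citep{S72}, due to \citep{B90} and \citep{G91}. To compare a random element $U$ with $Z$, one solves the Stein equation
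\begin{equation}\label{eq:stein}
\cA f=h-\E h(Z),
\end{equation}
so that $\E h(U)-\E h(Z)=\E\cA f(U)$. It then remains to bound the derivatives of $f$ by those of $h$, and $\E\cA f(U)$ by the derivatives of $f$.

\subsection{Stein's method for the TI and beta distributions}

\begin{theorem}\label{thm:stein}
Let $\alpha=2$ and $a>0$.
\begin{enumerate}
\item Let $\cA$ be given by \eqref{eq:gen} with $c_2>0$, let $Z\sim\TI$, and set $\omega=\max\{1,c_1/c_2\}$. For every polynomial $h(x,y)$, equation \eqref{eq:stein} has a polynomial solution with
\[
|f|_k\le(2\omega)^k\Big(\frac1{k(a+k-1)}+\frac1{c_2}\Big)|h|_k,\qquad k\ge1.
\]
\item Let $\cA$ be given by \eqref{eq:gen1} and let $Z\sim\Beta(a_1,a_2)$. For every polynomial $h(x)$, equation \eqref{eq:stein} has a polynomial solution $f(x)$ with
\[
|f|_k\le\frac{|h|_k}{k(a+k-1)},\qquad k\ge1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Any operator of the form \eqref{eq:gen} satisfies $\cA u\le0$ at a point where the polynomial $u$ attains its maximum over the square. Indeed, if $0<x<1$ at that point, then $u_x=0$ and $u_{xx}\le0$. If $x\in\{0,1\}$, then $v(x)=0$ and the drift points into $[0,1]$, a direction in which the derivative of $u$ is non-positive. The same applies to $y$.

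Let $f$ be any polynomial and fix $k\ge1$. For $0\le i\le k$, put $j=k-i$, $u=f^{(i,j)}$ and $F_i=\|u\|$. The product rule gives
\[
(\cA f)^{(i,j)}=\cA_{ij}u-(\lambda_i+ic_1+jc_2)u+ic_2f^{(i-1,j+1)}+jc_1f^{(i+1,j-1)}.
\]
Here $\lambda_i=ia+jb+\alpha\binom i2+\beta\binom j2\ge0$, terms with a zero coefficient are omitted, and $\cA_{ij}$ is the operator \eqref{eq:gen} with $a_1,a_2$ each increased by $i\alpha/2$ and $b_1,b_2$ each increased by $j\beta/2$. After replacing $f$ by $-f$ if necessary, there is a point at which $u=F_i$. At that point $\cA_{ij}u\le0$, and so
\begin{equation}\label{eq:key}
\lambda_iF_i+j(c_2F_i-c_1F_{i+1})-i(c_2F_{i-1}-c_1F_i)\le\|(\cA f)^{(i,j)}\|.
\end{equation}

Put $J_i=k\binom{k-1}i(c_2F_i-c_1F_{i+1})$ for $0\le i<k$, and $J_{-1}=J_k=0$. Multiplied by $\binom ki$, the left side of \eqref{eq:key} becomes $\binom ki\lambda_iF_i+J_i-J_{i-1}$. Summing over the indices $0,\dots,i$ and dropping non-negative terms, we get $\lambda_iF_i+J_i\le|\cA f|_k$. For $i=k$ this says that
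\begin{equation}\label{eq:top}
F_k\le\frac{|\cA f|_k}{k(a+k-1)}.
\end{equation}
In the second part of the theorem, $|f|_k=F_k$. In the first part, the cases $i<k$ give $F_i\le\omega F_{i+1}+|\cA f|_k/(kc_2)$. Iterating this at most $k$ times shows that
\begin{equation}\label{eq:all}
|f|_k\le2^k\max_iF_i\le(2\omega)^k\big(F_k+|\cA f|_k/c_2\big).
\end{equation}
Thus every polynomial solution of \eqref{eq:stein} satisfies the stated bounds.

It remains to find one. Since $\cA$ annihilates constants and does not raise total degree, it acts on the finite-dimensional space of polynomials of degree at most $\deg h$ modulo constants (in two variables or in one, as appropriate). By \eqref{eq:top} and \eqref{eq:all} with $k=1$, if $\cA f$ is constant then so is $f$. The action is therefore injective, and hence surjective. So $h-\cA f$ is constant for some polynomial $f$, and by \eqref{eq:char} the constant is $\E h(Z)$.
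\end{proof}

\begin{remark}
The constants in the second part are those of \citep[Theorem~5]{GRR17}. For $k=1$ and $h=x^ny^m$, the inequalities \eqref{eq:key} read $(a+c_1)F_1-c_2F_0\le n$ and $(b+c_2)F_0-c_1F_1\le m$. Solving them returns exactly the constants $D_x$ and $D_y$ of \citep[Theorem~3.2]{GW24}.
\end{remark}

The next lemma is the usual Taylor expansion for a pair with equal marginals; compare \citep{R08} and \citep[Theorem~3.6]{GW24}. Write either operator as $\cA f=\sum_i\mu_i\partial_if+\sum_{i,j}\sigma_{ij}\partial_i\partial_jf$, with $\sigma$ diagonal, in dimension $d=2$ or $d=1$. For a vector or matrix, $|\cdot|$ denotes the largest absolute value of an entry.

\begin{lemma}\label{lem:taylor}
Let $U$ and $U'$ have the same law on $[0,1]^d$, let $U$ be $\cF$-measurable, and let $T>0$. Put $\Delta=U'-U$, $\bar\Delta=\E[\Delta\mid\cF]$ and $\Sigma=\Cov(\Delta\mid\cF)$. For every polynomial $f$ we have $|\E\cA f(U)|\le\sum_{k=1}^3|f|_ke_k$, where
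\[
e_1=\E|\mu(U)-2T\bar\Delta|,\quad e_2=\E|\sigma(U)-T\Sigma|+T\E|\bar\Delta|^2,\quad e_3=\frac{4T}3\big(\E|\bar\Delta|^2+\E|\Delta-\bar\Delta|^3\big).
\]
\end{lemma}

\begin{proof}
Expanding $0=2T\,\E[f(U')-f(U)]$ to second order and conditioning on $\cF$ gives
\[
\Big|\E\Big[2T\sum_i\bar\Delta_i\partial_if(U)+T\sum_{i,j}(\Sigma_{ij}+\bar\Delta_i\bar\Delta_j)\partial_i\partial_jf(U)\Big]\Big|\le\frac T3|f|_3\E|\Delta|^3.
\]
The expectation on the left differs from $\E\cA f(U)$ by at most $|f|_1e_1+|f|_2e_2$. On the right, $|\Delta|^3\le4|\bar\Delta|^3+4|\Delta-\bar\Delta|^3$ and $|\bar\Delta|\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TI}}

For the rest of the paper, $\cF$ is generated by $(X,Y)$, and variances and covariances are conditional on $\cF$. Set $\xi=\tilde X-X=p_1-pX$ and $\eta=\tilde Y-Y=q_1-qY$, so that $|\xi|\le p$ and $|\eta|\le q$. Note that $v$ is $1$-Lipschitz on $[0,1]$.

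If, given $\cF$, the variable $S$ is a sum of $n$ independent Bernoulli variables, then its variance is at most $n/4$ and its fourth central moment is at most $n/4+3(n/4)^2\le n^2$. With the Cauchy-Schwarz inequality, this gives
\begin{equation}\label{eq:mom}
\Var S\le\frac n4,\qquad\E\big|S-\E[S\mid\cF]\big|^3\le\frac{n^{3/2}}2.
\end{equation}
The classical comparison of sampling with and without replacement \citep[Theorem~4]{H63} states that $\E\varphi(H)\le\E\varphi(H^*)$ for continuous convex $\varphi$, when $H\sim\Hg(M,My,l)$ and $H^*\sim\Bin(l,y)$. Replacing an independent hypergeometric summand by this binomial therefore keeps the mean and cannot decrease either quantity in \eqref{eq:mom}. So in both models \eqref{eq:mom} holds for $S=B,\,C,\,NX',\,MY'$, with $n=c,\,c,\,N,\,M$ respectively.

\begin{proof}[Proof of Theorem~\ref{thm:TI}]
Take $f$ from the first part of Theorem~\ref{thm:stein}, where now $\omega=M/L$. Apply Lemma~\ref{lem:taylor} with $U=(X,Y)$, $U'=(X',Y')$ and $T=N$. We have to show that $e_k\le A_k$.

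The conditional mean increments are
\begin{equation}\label{eq:mean}
\bar\Delta_1=\Big(1-\frac cN\Big)\xi+\frac cN\eta+\frac cN(Y-X),\qquad
\bar\Delta_2=\Big(1-\frac cM\Big)\eta+\frac cM\xi+\frac cM(X-Y).
\end{equation}
By \eqref{eq:parTI}, $2N\bar\Delta-\mu(U)=(2c\eta,\,2cN\xi/M)$, so $e_1\le A_1$. Moreover $|\bar\Delta|\le r+c|X-Y|/L$, and Minkowski's inequality gives
\begin{equation}\label{eq:mean2}
\E|\bar\Delta|^2\le(r+c\delta/L)^2.
\end{equation}

In both models,
\begin{gather*}
\Var A=Nv(\tilde X)-\Var B,\qquad\Var D=\theta Mv(\tilde Y)+(1-2\theta)\Var C,\\
\Cov(C,D)=-(1-\theta)\Var C.
\end{gather*}
As $\Var B$ and $\Var C$ are at most $c/4$, the covariance matrix of $(A+C,B+D)$ is entrywise within $c/2$ of $\diag(Nv(\tilde X),\theta Mv(\tilde Y))$. Thus $N\Sigma$ is within $Nc/(2L^2)$ of $\diag(v(\tilde X),\theta Nv(\tilde Y)/M)$, which in turn is within $Nr/L$ of $\sigma(U)$. Together with \eqref{eq:mean2}, this gives $e_2\le A_2$.

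Finally, \eqref{eq:mom} gives $\E|\Delta-\bar\Delta|^3\le\frac12N^{-3/2}+\frac12M^{-3/2}\le L^{-3/2}$, so $e_3\le A_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
Suppose first that $h$ is a polynomial, so that $|h|_3=|h|_{2,1}$. Take $f$ from the second part of Theorem~\ref{thm:stein}. Apply Lemma~\ref{lem:taylor} with $U=W$, the stated value of $T$, and
\[
U'=\frac{NX'+MY'}{N+M}=\frac{(A+B)+(C+D)}{N+M}.
\]
Given $\cF$, the two brackets are independent. The first is $\Bin(N,\tilde X)$, and the second is $\Bin(M,\tilde Y)$ if $\theta=1$ and the constant $MY$ if $\theta=0$. Hence $\bar\Delta=(N\xi+M\eta)/(N+M)$, so that $|\bar\Delta|\le r$, and
\[
2T\bar\Delta=a_1-a\,\frac{NpX+MqY}{Np+Mq},\qquad T\Sigma=\frac{Nv(\tilde X)+\theta Mv(\tilde Y)}{N+\theta M}.
\]
These are to be compared with $\mu(W)=a_1-aW$ and $\sigma(W)=v(W)$. Every weighted average of $X$ and $Y$ lies within $|X-Y|$ of $W$, and both $v(\tilde X)$ and $v(\tilde Y)$ lie within $|X-Y|+r$ of $v(W)$. Also, \eqref{eq:mom} with $n=N+\theta M$ gives $\E|\Delta-\bar\Delta|^3\le\frac12T^{-3/2}$. Therefore
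\[
e_1\le a\delta,\qquad e_2\le\delta+r+Tr^2,\qquad e_3\le\tfrac13\big(4Tr^2+2T^{-1/2}\big),
\]
which proves the bound for polynomials.

For $h\in\BC^{2,1}[0,1]$, the Bernstein polynomials $h_n(x)=\sum_{l=0}^nh(l/n)\binom nlx^l(1-x)^{n-l}$ converge uniformly to $h$. For $k\le n$, the derivative $h_n^{(k)}(x)$ is $n(n-1)\cdots(n-k+1)$ times a weighted average of $k$th differences of $h$ with step $1/n$. Hence $|h_n|_1\le|h|_1$, $|h_n|_2\le|h|_2$ and $|h_n|_3\le|h|_{2,1}$. Apply the bound to $h_n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:delta}}

\begin{proof}
Put $\rho=1-c/N-c/M\in[-1,1)$. By \eqref{eq:mean} and \eqref{eq:mom},
\[
\E[X'-Y'\mid\cF]=\rho(\tilde X-\tilde Y),\qquad\Var(X'-Y')\le2\Var X'+2\Var Y'\le1/L.
\]
The numbers $\tilde X-\tilde Y$ and $X-Y$ lie in $[-1,1]$ and differ by at most $r$, so their squares differ by at most $2r$. By stationarity,
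\[
\delta^2=\E(X'-Y')^2\le\rho^2\delta^2+2r+1/L.
\]
The lemma follows, since $1-\rho\ge c/L$ and $1+\rho=2-c/N-c/M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barbour(1990)]{B90}
Barbour, A.~D. (1990). Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields}, 84:297--322.

\bibitem[Blath et~al.(2019)]{BBGW19}
Blath, J., Buzzoni, E., Gonz\'alez Casanova, A., and Wilke-Berenguer, M. (2019). Structural properties of the seed bank and the two island diffusion. \emph{J. Math. Biol.}, 79:369--392.

\bibitem[Blath et~al.(2016)]{BGKW16}
Blath, J., Gonz\'alez Casanova, A., Kurt, N., and Wilke-Berenguer, M. (2016). A new coalescent for seed-bank models. \emph{Ann. Appl. Probab.}, 26:857--891.

\bibitem[Chen et~al.(2024)]{CXXZ24}
Chen, P., Xiong, J., Xu, L., and Zheng, J. (2024). Quantitative diffusion approximation for the neutral $r$-alleles Wright-Fisher model with mutations. arXiv:2407.09102.

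\bibitem[D\"obler et~al.(2017)]{DGV17}
D\"obler, C., Gaunt, R.~E., and Vollmer, S.~J. (2017). An iterative technique for bounding derivatives of solutions of Stein equations. \emph{Electron. J. Probab.}, 22. arXiv:1510.02623.

\bibitem[Ethier(1976)]{E76}
Ethier, S.~N. (1976). A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.}, 29:483--493.

\bibitem[Ethier and Norman(1977)]{EN77}
Ethier, S.~N. and Norman, M.~F. (1977). Error estimate for the diffusion approximation of the Wright-Fisher model. \emph{Proc. Natl. Acad. Sci. USA}, 74:5096--5098.

\bibitem[Gan et~al.(2017)]{GRR17}
Gan, H.~L., R\"ollin, A., and Ross, N. (2017). Dirichlet approximation of equilibrium distributions in Cannings models with mutation. \emph{Adv. in Appl. Probab.}, 49:927--959.

\bibitem[Gan and Wilke-Berenguer(2024)]{GW24}
Gan, H.~L. and Wilke-Berenguer, M. (2024). Stationary distribution approximations of two-island Wright-Fisher and seed-bank models using Stein's method. arXiv:2405.18763.

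\bibitem[G\"otze(1991)]{G91}
G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.}, 19:724--739.

\bibitem[Hoeffding(1963)]{H63}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30.

\bibitem[R\"ollin(2008)]{R08}
R\"ollin, A. (2008). A note on the exchangeability condition in Stein's method. \emph{Statist. Probab. Lett.}, 78:1800--1806.

\bibitem[Stein(1972)]{S72}
Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~2, pages 583--602.

\end{thebibliography}

\end{document}
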